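\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tbigo}{\widetilde{\mathcal{O}}}
\newcommand{\ham}{\mathrm{Ham}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AR}{\widetilde{\mathrm{R}}}

\title{Optimal dependence on the alphabet\\ for pattern matching with mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer and Paterson showed in 1974 that the Hamming distances between a pattern of length $m$ and all $m$-substrings of a text of length $n$ can be computed in $\tbigo(n\sigma)$ time, where $\sigma$ is the size of the alphabet. So far, matching lower bounds for this problem have applied only to \emph{combinatorial} algorithms. We prove a matching conditional lower bound for \emph{all} algorithms. A running time of $n^{1+o(1)}\sigma^{1-\varepsilon}$, for any $\varepsilon>0$, would break the $2^N$ barrier for three-way partitioning, and hence for the permanent of an $N\times N$ matrix. More precisely, for $\sigma=m^s$ with $s\le 1/50$, the exponent of $\sigma$ cannot be lowered to $1-2\sqrt s$. Under the same assumption, pattern matching with $k\ge m^{0.82}$ mismatches has no almost-linear time algorithm over any alphabet of size $m^{\Omega(1)}$. The reduction also applies to arithmetic circuits.
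\end{abstract}

\section{Introduction}

In pattern matching with mismatches we slide a pattern of length $m$ along a text of length $n$ and count, at every alignment, the positions where the two differ. The first fast solution is due to Fischer and Paterson~\cite{FP74}. It spends one convolution on each of the $\sigma$ letters, for a total of $\tbigo(n\sigma)$ time. Abrahamson~\cite{Abr87} handled rare letters separately and obtained $\tbigo(n\sqrt m)$ time for any alphabet. In the $k$-mismatch version only distances up to $k$ have to be computed. For this version, a line of work~\cite{LV86,ALP04,CFPSS16} led to the $\tbigo(n+nk/\sqrt m)$ trade-off of Gawrychowski and Uzna\'nski~\cite{GU17}, whose logarithmic factors were later removed by Chan et al.~\cite{CJVX23}. For $\sigma\le\sqrt m$ and unrestricted $k$, the bound from 1974 is, up to logarithmic factors, still the best published one.

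Are these running times optimal? The main evidence is a reduction from Boolean matrix multiplication, attributed to Indyk~\cite{Cli09} and extended to the whole trade-off in~\cite{GU17}. It is tight only for combinatorial algorithms, a class with no agreed definition, and the restriction is essential for the instances it produces. Their hardness is that of a $\sqrt m\times\sigma\times\sqrt m$ matrix product. For $\sigma\le m^{0.08}$ this product takes only $m^{1+o(1)}$ time~\cite{Cop82}, and even for $\sigma=\sqrt m$ it takes $m^{9/8+o(1)}$ arithmetic operations~\cite{OAI-MM}. A reduction from 3SUM was long sought as a remedy~\cite{Uzn20}, but the 3SUM hypothesis has now been refuted~\cite{AV26}. To our knowledge, no superlinear running time for computing the exact distances has been matched by a lower bound for general algorithms.

\paragraph{Results.}
We give such a lower bound for the algorithm of Fischer and Paterson. Its source is \emph{three-way partitioning}: given three families of subsets of an $N$-element set, count the partitions of the set that take one part from each family. When all parts have size at most $(1/2-\Omega(1))N$, the input is exponentially smaller than $2^N$, yet the best known algorithms take $2^{N-o(N)}$ time. A faster algorithm would compute the permanent in $(2-\Omega(1))^N$ time, a question open since Ryser's formula of 1963~\cite{Rys63}. Assuming that there is none, we prove the following for $n=2m$ and arbitrary randomized algorithms.
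\begin{itemize}
\item For $\sigma=m^s$ with $0<s\le1/50$, the distances cannot be computed in $\bigo(n\sigma^{1-2\sqrt s})$ time. Hence no bound of the form $n^{1+o(1)}\sigma^{1-\varepsilon}$ is possible (Theorem~\ref{thm:main}). The same holds for $L_1$ distances and for dominance counts (Corollary~\ref{cor:other}).
\item Over general alphabets, $\bigo(n^{1.03})$ time is impossible (Corollary~\ref{cor:general}).
\item For $k\ge m^{0.82}$ and $\sigma=m^{\Omega(1)}$, the $k$-mismatch problem needs $n^{1+\Omega(1)}$ time (Corollary~\ref{cor:k}).
\end{itemize}
We also show that arithmetic circuits of size $n\sigma^{1-\varepsilon}$ for counting weighted matches would give \emph{noncommutative} circuits of size $(2-\Omega(1))^N$ for the permanent (Theorem~\ref{thm:circuits}).

These results have two limits. They are conditional. They are also tight only in the limit $s\to0$: they allow, for each fixed $s$, a saving in the exponent of $\sigma$ that vanishes with $s$, and they do not determine the complexity for large alphabets.

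\paragraph{Related work.}
Chan et al.~\cite{CJVX23} observed that Indyk's reduction can start from the equality product of matrices. If that product needs $N^{2.5-o(1)}$ time, then general algorithms need $nm^{1/4-o(1)}$ time, and $n^{1-o(1)}k/m^{3/4}$ time for $k$ mismatches. For large alphabets these bounds are higher than ours, but they rest on a different assumption and match no known algorithm. The same paper proves that computing all distances is equivalent to a restricted counting version of 3SUM. Our Lemma~\ref{lem:strings} is a variant of one direction of that equivalence, with control over the alphabet. Approximate distances are much easier to compute; see~\cite{FKN26,Uzn26} for the latest bounds.

Three-way partitioning was studied by Bj\"orklund and Kaski~\cite{BK24} and by Pratt~\cite{Pra24}, who showed that Strassen's asymptotic rank conjecture would speed it up. Its connection with the permanent appears in~\cite{BKKN25}. Adding sets as binary numbers is a known way to compute subset convolutions~\cite{CP10}, and it was recently used in the opposite direction to solve 3SUM~\cite{CIMY26}. The recent refutations of the Exponential Time Hypothesis~\cite{OAI-ETH} and of the Set Cover Conjecture~\cite{KKN26,CMZ26} call for caution with any exponential-time assumption. As far as we know, they give no faster algorithm for three-way partitioning or for the permanent of a dense matrix.

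\paragraph{Overview of the techniques.}
If subsets are written as binary numbers, a single convolution of length $2^N$ solves three-way partitioning. This convolution is wasteful, because the sets of size $\alpha N$, for $\alpha<1/2$, fill only a $2^{-\delta N}$ fraction of its positions, where $\delta>0$ depends on $\alpha$. We use the slack to move a block $D$ of about $\delta N$ elements out of the positions and into the letters.

Suppose that the third part $C$ of a partition $(A,B,C)$ avoids $D$. Then $A$ and $B$ are complementary on $D$, and this is an equality test between the two ``letters'' $A\cap D$ and $D\setminus B$. We obtain strings of length $m=2^{N-|D|}$ over $\sigma=2^{|D|}$ letters. On these strings, the algorithm of Fischer and Paterson takes about $m\sigma=2^N$ time, and so it exactly reproduces the known bound.

The price is that we must try several blocks $D$ before one avoids $C$. To keep the price low, we make the partition very unbalanced. If $|C|=\gamma N$, then $\sigma^{\bigo(\gamma)}$ blocks suffice, while there is still room for $\delta=\Theta(\gamma^2)$. Any saving $\sigma^{\varepsilon}$ therefore pays for all the trials once $\gamma$ is small enough.

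\section{Lower bound}\label{sec:lower}

We work in the word RAM with logarithmic word size and allow randomized algorithms with bounded error. The text always has length $n=2m$. This section establishes the following.

\begin{theorem}\label{thm:main}
Let $0<s\le 1/50$. Unless Conjecture~\ref{conj} fails, no algorithm computes all text-to-pattern Hamming distances over alphabets of size at most $m^s$ in time $\bigo\big(m^{1+s(1-2\sqrt s)}\big)$. In particular, for every $\varepsilon>0$, no algorithm runs in time $n^{1+o(1)}\sigma^{1-\varepsilon}$ for all $\sigma$.
\end{theorem}

We write $[t]=\{0,\dots,t-1\}$. Logarithms are binary, $H$ is the binary entropy function, and $\bigo^*$ hides factors polynomial in $N$. We use the standard bound $\sum_{i\le\beta N}\binom Ni\le2^{H(\beta)N}$ for $\beta\le1/2$, and we assume that $N$ is large.

Fix $\alpha\in(1/4,1/2)$ and put $\gamma=1-2\alpha$. Let $U$ be a set of size $N$, and let $a=\lfloor\alpha N\rfloor$ and $r=N-2a$, so that $\gamma N\le r<\gamma N+2$. In \emph{$\alpha$-partitioning} we are given $0/1$-valued functions $f,g$ on the $a$-subsets of $U$ and $h$ on the $r$-subsets of $U$. The task is to compute
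\begin{equation}\label{eq:part}
\sum_{A\sqcup B\sqcup C=U} f(A)\,g(B)\,h(C).
\end{equation}
Fast subset convolution~\cite{BHKK07} does this in $\bigo^*(2^N)$ time.

\begin{conjecture}[Three-way partitioning]\label{conj}
For all $\alpha\in(1/4,1/2)$ and $\varepsilon>0$, there is no algorithm for $\alpha$-partitioning with running time $\bigo(2^{(1-\varepsilon)N})$.
\end{conjecture}

This assumption follows from the optimality of the base $2$ for either of two classical problems.

\begin{lemma}\label{lem:perm}
If Conjecture~\ref{conj} fails, then for some $\varepsilon'>0$ both of the following can be computed in $\bigo(2^{(1-\varepsilon')N})$ time: the permanent of an $N\times N$ matrix with $N$-bit integer entries, and the number of Hamiltonian cycles in a directed graph on $N$ vertices.
\end{lemma}

\begin{proof}
The sum~\eqref{eq:part} is linear in each of $f,g,h$. By splitting the values according to signs and bits, an instance with integer values of $N^{\bigo(1)}$ bits reduces to $N^{\bigo(1)}$ instances with values in $\{0,1\}$.

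For the permanent, let $U$ be the set of columns, and cut the rows into consecutive groups of sizes $a,a,r$. Let $f(A)$, $g(B)$ and $h(C)$ be the permanents of the submatrices formed by the respective group of rows and the given columns. Then~\eqref{eq:part} is the permanent of the whole matrix. Expanding along the last row computes the three tables by dynamic programming over sets of size at most $\max(a,r)$. This takes $\bigo^*(2^{H(\max(\alpha,\gamma))N})$ time, and $\max(\alpha,\gamma)<1/2$.

For Hamiltonian cycles, fix a vertex $v_1$, and try all choices of the vertices $v_2$ and $v_3$ that come $a$ and $2a$ steps after it. Let $f(A)$ count the paths with vertex set $A$ that start in $v_1$ and end in an in-neighbour of $v_2$. Define $g$ from $(v_2,v_3)$ and $h$ from $(v_3,v_1)$ in the same way. Every Hamiltonian cycle is counted exactly once, and the tables are again computed over sets of size at most $\max(a,r)$.
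\end{proof}

\paragraph{From sumsets to strings.}
An instance of \emph{colored sumset counting} consists of a modulus $m$, a set $\Gamma$ of colors, and sets $X_\chi,Y_\chi\subseteq\Z_m$ for $\chi\in\Gamma$. It asks for the numbers
\[
z(w)=\sum_{\chi\in\Gamma}\big|\{(u,v)\in X_\chi\times Y_\chi:\ u+v=w\}\big|,\qquad w\in\Z_m .
\]
Its \emph{size} is the larger of $\sum_\chi|X_\chi|$ and $\sum_\chi|Y_\chi|$.

\begin{lemma}\label{lem:strings}
Let $K\le m$ and $\ell=\lceil\log m\rceil+4$. An instance of colored sumset counting of size at most $K$ reduces, in expected time $\tbigo(m+|\Gamma|)$, to at most $\ell^2$ instances of $2K$-mismatch pattern matching with a pattern of length $m$ over $|\Gamma|+1$ letters.
\end{lemma}

\begin{proof}
A position of a string holds one letter, so we first spread the colors out. For every $\chi$, choose $t_\chi\in\Z_m$ uniformly and independently, and replace $X_\chi$ by $X_\chi+t_\chi$ and $Y_\chi$ by $Y_\chi-t_\chi$. This does not change $z$. Let $L(u)$ be the number of colors $\chi$ with $u\in X_\chi$. By independence,
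\[
\mathbb{E}\big[2^{L(u)}\big]=\prod_\chi\Big(1+\frac{|X_\chi|}{m}\Big)\le e,
\qquad\text{so}\qquad
\Pr[L(u)\ge\ell]\le\frac{e}{16m}.
\]
The same holds for the sets $Y_\chi$. With probability at least $1-e/8>1/2$, all $2m$ loads are below $\ell$, and we repeat the choice until this happens.

Number the colors present at each residue, and let the $i$-th \emph{layer} of $X$ contain the pairs (color, residue) that received the number $i$. Define the layers of $Y$ likewise. Then $z$ is the sum of the answers for at most $\ell^2$ pairs of layers. We may thus assume that the sets $X_\chi$ are pairwise disjoint, and so are the sets $Y_\chi$.

Let $\#$ be a new letter. For $i\in[2m]$ and $j\in[m]$ set
\[
T[i]=\begin{cases}\chi&\text{if } (i\bmod m)\in X_\chi,\\ \#&\text{if there is no such }\chi,\end{cases}
\qquad
P[j]=\begin{cases}\chi&\text{if } (-j\bmod m)\in Y_\chi,\\ \#&\text{if there is no such }\chi.\end{cases}
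\]
At alignment $w\in[m]$, the position $j$ compares the residues $u=w+j$ and $v=-j$. As $j$ varies, this lists every pair with $u+v=w$ exactly once. Hence
\[
z(w)=m-\ham(P,T[w..w+m-1])-b(w),
\]
where $b(w)$ is the number of positions at which both strings have $\#$. One convolution gives all the values $b(w)$. Finally, the pattern and the window each contain at most $K$ letters other than $\#$. So every distance is at most $2K$, and a $2K$-mismatch algorithm returns it exactly.
\end{proof}

\paragraph{From partitions to sumsets.}
For $S\subseteq[t]$, let $\num(S)=\sum_{i\in S}2^i$.

\begin{lemma}\label{lem:carry}
Let $S,S',R\subseteq[t]$ satisfy $|S|+|S'|=|R|$. Then $\num(S)+\num(S')\equiv\num(R)\pmod{2^t}$ if and only if $S\sqcup S'=R$.
\end{lemma}

\begin{proof}
If $S$ and $S'$ are disjoint, the sum equals $\num(S\cup S')<2^t$, and the claim follows. Otherwise the binary addition produces a carry, and every carry replaces two ones by a single one. The sum then has fewer than $|R|$ ones, and so does its residue modulo $2^t$.
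\end{proof}

We can now state the reduction for general parameters.

\begin{lemma}\label{lem:main}
Let $\alpha\in(1/4,1/2)$ and $0<\delta\le1-H(\alpha)$, and put
\[
\eta=\log\frac{1-\delta}{2\alpha-\delta}.
\]
Then $\alpha$-partitioning reduces to $\bigo^*(2^{\eta\delta N})$ instances of $k$-mismatch pattern matching with
\[
2^{(1-\delta)N}\le m\le4\cdot2^{(1-\delta)N},\qquad
\sigma\le2^{\delta N}-2,\qquad
k\le2\cdot2^{H(\alpha)N}.
\]
The reduction takes expected time $\bigo^*\big(2^{\eta\delta N}(2^{(1-\delta)N}+2^{H(\gamma)N})\big)$.
\end{lemma}

\begin{proof}
Note that $\delta<1-H(1/4)<0.19$, so $\eta$ is well defined and positive. Let $d=\lfloor\delta N\rfloor-1$, $m=2^{N-d}$ and $K=\binom Na$. Then $m$ is in the stated range, $2^d+1\le2^{\delta N}-2$, and
\[
K\le2^{H(\alpha)N}\le2^{(1-\delta)N}\le m .
\]

\emph{Choosing the blocks.} A uniformly random $d$-subset $D\subseteq U$ avoids a fixed $r$-subset $C$ with probability
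\[
p=\prod_{i=0}^{d-1}\frac{2a-i}{N-i}
\ \ge\ \Big(\frac{2\alpha-\delta-2/N}{1-\delta}\Big)^{\delta N}
=\Omega(2^{-\eta\delta N}).
\]
Here we used that $(2a-x)/(N-x)$ decreases with $x$ and that $d\le\delta N$. Draw $\lceil N/p\rceil$ independent blocks. A fixed $C$ meets all of them with probability at most $e^{-N}$. So, with probability at least $1-(2/e)^N$, every $C$ avoids one of the blocks. We check this and repeat the drawing if necessary. Then we assign each $C$ to the first block that it avoids. All this takes expected time $\bigo^*(\binom Nr/p)=\bigo^*(2^{\eta\delta N}2^{H(\gamma)N})$.

\emph{Processing a block.} Fix one of the blocks $D$, and identify $U\setminus D$ with $[N-d]$. The colors are the subsets $\chi\subseteq D$, and we set
\begin{align*}
X_\chi&=\{\num(A\setminus D):\ f(A)=1,\ A\cap D=\chi\},\\
Y_\chi&=\{\num(B\setminus D):\ g(B)=1,\ D\setminus B=\chi\}.
\end{align*}
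A set $A$ or $B$ is determined by its color and its number. This is therefore an instance of size at most $K$, and Lemma~\ref{lem:strings} solves it with $\bigo(N^2)$ calls and $\bigo^*(m)$ further expected time.

Let $C$ be an $r$-subset disjoint from $D$, and let $R=U\setminus(C\cup D)$. We claim that
\begin{equation}\label{eq:block}
z(\num(R))=\sum_{A\sqcup B=U\setminus C}f(A)\,g(B).
\end{equation}
The sets $A$ and $B$ have the same color exactly when $A\cap D$ and $B\cap D$ partition $D$. In that case
\[
|A\setminus D|+|B\setminus D|=2a-d=|R|.
\]
By Lemma~\ref{lem:carry}, their numbers then add up to $\num(R)$ modulo $m$ exactly when $A\setminus D$ and $B\setminus D$ partition $R$. Together, the two conditions say that $A\sqcup B=D\cup R=U\setminus C$. This proves~\eqref{eq:block}.

We multiply~\eqref{eq:block} by $h(C)$ and sum over the sets $C$ assigned to $D$. Every $C$ is assigned to exactly one block, so the total over all blocks is~\eqref{eq:part}.
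\end{proof}

If the pattern matching algorithm may err, we run it $\bigo(N)$ times on each instance and take the majority at every alignment. This makes all $2^{\bigo(N)}$ answers correct with high probability.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
\gamma=1.2\sqrt s,\qquad \alpha=\frac{1-\gamma}2,\qquad \delta=\frac s{1+s}.
\]
Then $\gamma<1/3<\alpha<1/2$. By Pinsker's inequality, $1-H(\alpha)\ge\gamma^2/(2\ln2)>s>\delta$, so Lemma~\ref{lem:main} applies. Since $(1-\delta)s=\delta$, its instances have at most $2^{\delta N}\le m^s$ letters.

Next we bound $\eta$. We have $\eta=-\log(1-u)$ for $u=\gamma(1+s)\le1.224\sqrt s<0.2$. By convexity, $-\log(1-u)\le1.61u$ on $[0,0.2]$. Therefore $\eta\le1.98\sqrt s$.

Suppose that the algorithm from the statement exists. A single call to it takes time
\[
\bigo\big(2^{(1-\delta)(1+s(1-2\sqrt s))N}\big)=\bigo\big(2^{(1-2\delta\sqrt s)N}\big),
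\]
so all the calls together take $\bigo^*(2^{(1-0.02\delta\sqrt s)N})$ time. As $H(\gamma)\le H(\alpha)\le1-\delta$, the reduction itself takes $\bigo^*(2^{(1-\delta(1-\eta))N})$ time, which is even less. This refutes Conjecture~\ref{conj}. For the last sentence of the theorem, choose $s$ with $2\sqrt s<\varepsilon$.
\end{proof}

Other parameters in Lemma~\ref{lem:main} give bounds that do not mention the alphabet.

\begin{corollary}\label{cor:general}
All text-to-pattern Hamming distances cannot be computed in $\bigo(m^{1.03})$ time, unless Conjecture~\ref{conj} fails already for $\alpha=1/3$.
\end{corollary}

\begin{proof}
Take $\alpha=\gamma=1/3$ and $\delta=0.08$, which is allowed because $H(1/3)<0.919$. Then $\eta<0.65$. The calls take $\bigo^*(2^{\beta N})$ time with $\beta=0.65\cdot0.08+1.03\cdot0.92=0.9996$, and the reduction takes less.
\end{proof}

\begin{corollary}\label{cor:k}
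For every $\kappa$ with $H(1/4)<\kappa\le1$, where $H(1/4)<0.812$, and every $s>0$, there is an $\varepsilon>0$ with the following property. Unless Conjecture~\ref{conj} fails, pattern matching with $k=m^\kappa$ mismatches over alphabets of size at most $m^s$ cannot be solved in $\bigo(m^{1+\varepsilon})$ time.
\end{corollary}

\begin{proof}
Choose $\alpha\in(1/4,1/2)$ with $H(\alpha)<\kappa$. Then $H(\gamma)<1$, and $\eta$ tends to $\log(1/(2\alpha))<1$ as $\delta\to0$. For small enough $\delta$ we therefore have
\[
H(\alpha)<\kappa(1-\delta),\qquad \delta\le s(1-\delta),\qquad \eta<1,\qquad \eta\delta+H(\gamma)<1 .
\]
By the first two conditions, Lemma~\ref{lem:main} applies and produces instances with $k\le m^\kappa$ and $\sigma\le m^s$. By the last two, the total time is $2^{(1-\Omega(1))N}$ for any $\varepsilon<\delta(1-\eta)$.
\end{proof}

The next two problems can also be solved with $\bigo(\sigma)$ convolutions. The identities in the proof are standard; see~\cite{LUW19}.

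\begin{corollary}\label{cor:other}
For strings over $[\sigma]$, Theorem~\ref{thm:main} also holds for computing the $L_1$ distances $\sum_j|P[j]-T[i+j]|$, and for computing the dominance counts $|\{j:P[j]\le T[i+j]\}|$.
\end{corollary}

\begin{proof}
For integers $x$ and $y$ we have
\[
\mathbf 1(x=y)=\tfrac12\big(|x-y-1|+|x-y+1|\big)-|x-y|=\mathbf 1(x\le y)-\mathbf 1(x+1\le y).
\]
So at most three calls give all the Hamming distances. Lemma~\ref{lem:main} leaves room for the two extra letters that the shifted pattern needs.
\end{proof}

Counting is not essential to the reduction. If in Lemma~\ref{lem:strings} we pad the text and the pattern with two \emph{different} letters, then $z(w)>0$ exactly when alignment $w$ has at most $m-1$ mismatches. Suppose that Conjecture~\ref{conj} holds even for deciding whether~\eqref{eq:part} is positive. Then the bound of Theorem~\ref{thm:main} holds for merely reporting the occurrences with at most $k=m-1$ mismatches, without their distances.

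\section{Lower bound for arithmetic circuits}

We now allow the algorithm to be tailored to the two strings at no cost, but require it to handle weights. For $P\in[\sigma]^m$ and $T\in[\sigma]^{2m}$, consider the bilinear map
\[
M_{P,T}(x,y)_i=\sum_{j:\ P[j]=T[i+j]}x_{i+j}\,y_j,\qquad i\in[m].
\]
With all weights equal to $1$, it counts the matches. Let $\mathrm S(m,\sigma)$ be the maximum, over $P$ and $T$, of the size of a smallest division-free arithmetic circuit over $\mathbb C$ for $M_{P,T}$. Let $\mathrm R(m,\sigma)$ be the maximum tensor rank of $M_{P,T}$. The algorithm of Fischer and Paterson shows that $\mathrm S(m,\sigma)=\bigo(\sigma m\log m)$ and $\mathrm R(m,\sigma)=\bigo(\sigma m)$.

Lemma~\ref{lem:strings} has a weighted version. Pad with two different letters, and give each position the weight of the pair (color, residue) stored there. Then a weighted colored sumset of size at most $m$ is a sum of at most $\ell^2$ maps $M_{P,T}$ over $|\Gamma|+2$ letters, whose inputs are the given weights and zeros.

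The \emph{noncommutative permanent} is $\sum_\pi x_{1,\pi(1)}x_{2,\pi(2)}\cdots x_{N,\pi(N)}$, where the variables do not commute.

\begin{theorem}\label{thm:circuits}
Let $0<s\le1/50$. If $\mathrm S(m,\lfloor m^s\rfloor)=\bigo\big(m^{1+s(1-2\sqrt s)}\big)$, then the noncommutative permanent has noncommutative circuits of size $\bigo(2^{(1-\varepsilon)N})$ for some $\varepsilon>0$.
\end{theorem}

\begin{proof}
Take a circuit for $M_{P,T}$, and replace every gate by its four components of degree at most one in $x$ and at most one in $y$. This increases the size by a constant factor. Every non-scalar multiplication is now a product of a linear form in $x$ and a linear form in $y$, and we write the form in $x$ on the left. The new circuit computes $M_{P,T}$ for inputs from any associative $\mathbb C$-algebra, commutative or not.

Choose $\alpha$ and $\delta$ as in the proof of Theorem~\ref{thm:main}, and define $f,g,h$ as in Lemma~\ref{lem:perm}, with the factors of every monomial ordered by rows. Expanding along the last row respects this order. The three tables therefore have noncommutative circuits of size $\bigo^*(2^{H(\alpha)N})$, and~\eqref{eq:part} is the noncommutative permanent.

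Now follow the proof of Lemma~\ref{lem:main}, including all the $a$-subsets, with weights $f(A)$ in the text and $g(B)$ in the pattern. Fix successful choices of the blocks and of the shifts. The sums~\eqref{eq:block} are computed by $\bigo^*(2^{\eta\delta N})$ copies of the circuits above. Multiply them by $h(C)$ on the right and add up the results. The size is bounded by the same calculation as the running time in Theorem~\ref{thm:main}.
\end{proof}

A lower bound of $2^{N-o(N)}$ for noncommutative circuits computing the permanent would thus make the optimality of the exponent of $\sigma$ unconditional in this model. A preprint announcing sharp exponential lower bounds for such circuits is cited in~\cite{CMZ26}. We have not checked its statement and do not rely on it.

Our main theorem needs very unbalanced partitions, whereas the case studied in~\cite{BK24,Pra24} is the balanced one. We end by showing what that case gives for tensor rank. For $N$ divisible by $3$, let
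\[
Q_N=\sum_{\substack{A\sqcup B\sqcup C=[N]\\ |A|=|B|=|C|}}x_A\,y_B\,z_C ,
\]
and let $\AR(Q_N)$ be its asymptotic rank, which is at most $2^N$. We use two results of Strassen.
\begin{itemize}
\item The matrix multiplication tensor $\langle\sigma,\sigma,\sigma\rangle$ degenerates to a unit tensor of size at least $3\sigma^2/4$~\cite{Str87}.
\item For every tensor $Q$, there is a function $\varphi$ on tensors with $\varphi(Q)=\AR(Q)$ that is multiplicative under the Kronecker product, monotone under degeneration, and equal to $q$ on the unit tensor of size $q$~\cite{Str88}. In particular, $\varphi$ is at most the rank.
\end{itemize}

\begin{theorem}
Let $m=2^N$ and $1\le\sigma\le2^N/\binom N{N/3}$. Then
\[
\mathrm R(m,\sigma+2)\ \ge\ \frac{0.9}{(N+4)^2}\,\sigma^{2/3}\,\AR(Q_N).
\]
In particular, if $\AR(Q_N)=2^{N-o(N)}$, then $\mathrm R(m,\sigma+2)\ge m^{1-o(1)}\sigma^{2/3}$ for all $\sigma\le m^{0.081}$. At $\sigma=\lfloor m^{0.081}\rfloor$ this is $m^{1.054-o(1)}$.
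\end{theorem}

\begin{proof}
Let $E=\sum_{\chi\in[\sigma]}x_\chi y_\chi z$ be the inner product tensor. For each of $\sigma$ colors, take $X_\chi=Y_\chi=\{\num(A):|A|=N/3\}$. This instance has size at most $m$. By Lemma~\ref{lem:carry}, its weighted outputs at the residues $\num([N]\setminus C)$, for $|C|=N/3$, form the tensor $Q_N\otimes E$. Hence $Q_N\otimes E$ has rank at most $\rho=(N+4)^2\,\mathrm R(m,\sigma+2)$.

Let $E_1,E_2,E_3$ be the tensors obtained from $E$ by cyclically permuting the three legs. Since $Q_N$ is symmetric, every $Q_N\otimes E_i$ has rank at most $\rho$. Choose $\varphi$ with $\varphi(Q_N)=\AR(Q_N)$. We have $E_1\otimes E_2\otimes E_3=\langle\sigma,\sigma,\sigma\rangle$, so $\varphi(E_i)\ge(3\sigma^2/4)^{1/3}\ge0.9\,\sigma^{2/3}$ for some $i$. For this $i$,
\[
\rho\ge\varphi(Q_N\otimes E_i)\ge0.9\,\sigma^{2/3}\,\AR(Q_N).
\]
The last two claims follow from $1-H(1/3)>0.081$.
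\end{proof}

\end{document}
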